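\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\sap}{\sigma_{ap}}

\begin{document}

\title[Approximate eigenvectors of monotone homogeneous maps]
{On approximate eigenvectors and the Bonsall cone spectral radius of monotone homogeneous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M\"uller and Peperko showed that the Bonsall cone spectral radius $r(T)$ of a bounded, positively homogeneous and supremum preserving map on a max-cone is an approximate eigenvalue. We prove that monotonicity alone suffices, on max-cones and on normal wedges, in every Banach space that does not contain $c_0$. This condition on the space is also necessary. For subadditive maps, which include the supremum preserving and the additive ones, no condition on the space is needed. We obtain intervals of approximate eigenvalues for such maps, and for Lipschitz ones we determine the whole approximate point spectrum.

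We also prove that $r(T)>0$ is an eigenvalue of a continuous, monotone, positively homogeneous map whenever $T/r(T)$ is asymptotically compact. In particular, the nonlinear Krein-Rutman theorem holds for maps with a compact power, which answers a question recorded by Thieme.
\end{abstract}

\maketitle

\noindent
{\it Math. Subj. Classification (2020)}: 47H07, 47J10, 47H08, 47B65, 46B42.

\section{Introduction}

Monotone positively homogeneous maps on cones appear as dynamic programming operators of control problems and games, as max-type operators associated with delay equations, and in models of two-sex populations (see e.g. \cite{MN02}, \cite{AGN}, \cite{Th13}). The growth of the iterates of such a map $T$ is measured by the Bonsall cone spectral radius $r(T)$. This number is defined by the Gelfand formula, so its connection with the equation $Tx=tx$ has to be proved. For positive linear operators on normal cones the connection is classical (see \cite{Bo58} and \cite[Lemma 3.5]{GM21}).

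M\"uller and Peperko \cite[Theorems 3.6, 3.7, 4.1 and 4.2]{MP17} proved that the approximate point spectrum $\sap(T)$ contains $r(T)$, together with the interval between the supremum of the local spectral radii and $r(T)$. They treated two classes of maps: bounded supremum preserving maps on max-cones, and Lipschitz additive maps on normal wedges. In \cite{MP18} they showed for such maps that $\sap(T)$ also contains the lower spectral radius. For maps that are merely monotone, the constructions of approximate eigenvectors known to us rely on compactness or on order boundedness, for instance on an interior point of the cone (see \cite{AGN}, \cite{Th13} and \cite[Section 4]{LLNW}).

In this article we remove the algebraic assumptions of \cite{MP17}. We show that $r(T)\in\sap(T)$ for every bounded, monotone, positively homogeneous map on a max-cone or a normal wedge in a Banach space without a copy of $c_0$, and that this property characterizes such spaces. The map need not be continuous and the cone need not be closed. In an arbitrary normed space we prove that subadditivity is enough for all the inclusions quoted above. They follow from one inequality for the norms along an orbit, and for Lipschitz maps this inequality describes $\sap(T)$ completely.

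The method also produces true eigenvectors. If $T$ is continuous and compact and $r(T)>0$, then $r(T)$ is an eigenvalue by the work of Nussbaum \cite{N81}. Under an assumption on the essential spectral radius, \cite[Theorem 3.1]{MN02} gives an eigenvector of a power of $T$. Eigenvectors of $T$ itself have been obtained under further assumptions, such as preservation of suprema, additivity up to a compact perturbation, uniform continuity on a solid cone, or order boundedness (see \cite{MN02}, \cite{MN10}, \cite{AGN}, \cite{Th13}, \cite{MP17}). Mallet-Paret and Nussbaum conjectured that no further assumption is needed \cite[Conjecture 4.1]{MN10}, and Thieme \cite[Section 1.5]{Th14} records as open even the case where $T^2$ is compact. We prove that asymptotic compactness of $T/r(T)$ suffices, without normality of the cone. The relation to the conjecture is explained in Remark \ref{conjecture}.

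Section 2 fixes the terminology. Subadditive maps are treated in Section 3, monotone maps in Section 4 and eigenvectors in Section 5. Our main results are Theorem \ref{main_sub} with Corollary \ref{interval}, Theorems \ref{main_mono} and \ref{main_c0}, and Theorem \ref{main_KR}.

\section{Preliminaries}

Throughout, $X$ is a real normed space and $\NN=\{1,2,\dots\}$. A cone is a subset of $X$ invariant under multiplication by non-negative scalars, and a wedge is a convex cone. We fix a wedge $X_+$ with $X_+\cap(-X_+)=\{0\}$ and write $x\le y$ if $y-x\in X_+$. The wedge $X_+$ is normal if, for some $M\ge1$, the inequalities $0\le x\le y$ imply $\|x\|\le M\|y\|$. In that case
\begin{equation}\label{sandwich}
\|v\|\le 2M(\|a\|+\|b\|)\qquad\text{if } a,b\in X_+ \text{ and } -a\le v\le b,
\end{equation}
because $0\le v+a\le a+b$.

We call a non-zero cone $C\subset X_+$ \emph{admissible} in either of the following two cases.
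\begin{itemize}
\item $C$ is a wedge. Then we put $x\oplus y=x+y$.
\item $X$ is a normed vector lattice with positive cone $X_+$, and $C$ is a max-cone, i.e., $x\vee y\in C$ for all $x,y\in C$. Then we put $x\oplus y=x\vee y$.
\end{itemize}
As in the proofs in \cite{MP17}, the supremum is that of $X$. In the second case $X_+$ is automatically closed and normal. In both cases $\oplus$ is a commutative and associative operation on $C$, which is monotone in each variable and satisfies $t(x\oplus y)=tx\oplus ty$ for $t\ge0$. Moreover, for $x,y,y'\in C$ and $e\in X_+$,
\begin{gather}
x\oplus0=x,\qquad x\le x\oplus y\le x+y,\qquad \|x\oplus y\|\le\|x\|+\|y\|,\label{oplus1}\\
y'\le y+e\quad\Longrightarrow\quad x\oplus y'\le(x\oplus y)+e.\label{oplus2}
\end{gather}

Let $T:C\to C$ be positively homogeneous, i.e., $T(tx)=tTx$ for $t\ge0$. We call $T$ bounded if $\|T\|=\sup\{\|Tx\|:x\in C,\ \|x\|=1\}$ is finite, which holds if $T$ is continuous. For bounded $T$ the Bonsall cone spectral radius and the approximate point spectrum are
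\begin{gather*}
r(T)=\lim_{n\to\infty}\|T^n\|^{1/n}=\inf_n\|T^n\|^{1/n},\\
\sap(T)=\bigl\{t\ge0:\inf\{\|Tx-tx\|:x\in C,\ \|x\|=1\}=0\bigr\}.
\end{gather*}
For $x\in C$ we use the two local radii
$$
r_x(T)=\limsup_{n\to\infty}\|T^nx\|^{1/n},\qquad \underline r_x(T)=\liminf_{n\to\infty}\|T^nx\|^{1/n}.
$$
With $m(T)=\inf\{\|Tx\|:x\in C,\ \|x\|=1\}$, the lower spectral radius of \cite{MP18} is $d(T)=\lim_n m(T^n)^{1/n}=\sup_n m(T^n)^{1/n}$. For $x\ne0$ we have
\begin{equation}\label{zero}
m(T)\le d(T)\le\underline r_x(T)\le r_x(T)\le r(T).
\end{equation}
If one of these numbers vanishes, then $m(T)=0$, which means that $0\in\sap(T)$.

The map $T$ is monotone if $x\le y$ implies $Tx\le Ty$ for $x,y\in C$. We call it \emph{subadditive} if
$$
x\le y+z\quad\Longrightarrow\quad Tx\le Ty+Tz\qquad(x,y,z\in C).
$$
This formulation does not require $y+z\in C$. Taking $z=0$ shows that subadditive maps are monotone. On a wedge, the subadditive maps are exactly the monotone maps with $T(y+z)\le Ty+Tz$. In particular, an additive map on $C=X_+$ is subadditive. The other class of maps from \cite{MP17} is covered as well.

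\begin{lemma}\label{supsub}
A positively homogeneous map $T$ on a max-cone $C$ which preserves finite suprema is subadditive.
\end{lemma}

\begin{proof}
Let $x,y,z\in C$, $x\le y+z$ and $0<s<1$. The vector $y+z$ is a convex combination of $s^{-1}y$ and $(1-s)^{-1}z$, so $x\le s^{-1}y\vee(1-s)^{-1}z$. Since $T$ preserves finite suprema, it is monotone and
$$
Tx\le s^{-1}Ty\vee(1-s)^{-1}Tz.
$$
A normed vector lattice is Archimedean. So, by the Yosida representation theorem \cite[\S45]{LZ71}, the ideal generated by $Tx+Ty+Tz$ is isomorphic to a vector lattice of real functions with pointwise operations. It remains to apply, at each point, the identity $\inf_{0<s<1}\max\{a/s,b/(1-s)\}=a+b$ for numbers $a,b\ge0$.
\end{proof}

\section{Results on subadditive maps}

The approximate eigenvectors in \cite{MP17} have the form $\bigoplus_j\beta_jT^jx$. This is useful only if $T$ commutes with $\oplus$. We evaluate the same polynomial by Horner's rule instead. For $x\in C$ and a finitely supported sequence $\beta=(\beta_0,\beta_1,\dots)$ of non-negative numbers define $H_x(\beta)\in C$ recursively by $H_x(0)=0$ and
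$$
H_x(\beta_0,\beta_1,\dots)=\beta_0x\oplus TH_x(\beta_1,\beta_2,\dots).
$$
Let $e_0,e_1,\dots$ be the unit sequences and let $R\beta=(0,\beta_0,\beta_1,\dots)$.

\begin{lemma}\label{horner}
Let $C$ be admissible, let $T:C\to C$ be positively homogeneous and monotone, and let $x\in C$.
\begin{itemize}
\item[(a)] $H_x$ is positively homogeneous and monotone in $\beta$.
\item[(b)] $TH_x(\beta)=H_x(R\beta)$, and $H_x(\beta)\ge\beta_jT^jx$ for all $j$.
\item[(c)] For $s\ge0$ the inequality $H_x(\beta+se_j)\le H_x(\beta)+sT^jx$ holds for $j=0$. If $T$ is subadditive, it holds for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by induction on the length of the sequences. The equality in (b) is a case of the definition, and it gives $H_x(\beta)\ge H_x(\beta_je_j)=\beta_jT^jx$. For $j=0$, part (c) follows from (\ref{oplus2}). Let $T$ be subadditive, suppose that (c) holds for $j-1$, and put $\beta'=(\beta_1,\beta_2,\dots)$. Subadditivity gives
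$$
TH_x(\beta'+se_{j-1})\le TH_x(\beta')+sT^jx,
$$
and (\ref{oplus2}) yields (c) for $j$.
\end{proof}

The next lemma is the common step in the proofs of Theorems \ref{main_sub} and \ref{main_mono}. The two-sided geometric weights are taken from \cite[Lemma 3.5]{MP17}.

\begin{lemma}\label{key}
Let $X_+$ be normal, let $C$ be admissible, and let $T:C\to C$ be bounded, positively homogeneous and monotone. If $1\notin\sap(T)$, then there exist $c>0$ and $\theta\in(0,1)$ with the following property. For $x\in C$ and $p\in\NN$ put
$$
\beta^{(n)}=\sum_{j=0}^n\theta^{|j-p|}e_j,\qquad u_n=H_x(\beta^{(n)}).
$$
Then the sequence $(u_n)$ is increasing and
\begin{equation}\label{keyineq}
\|T^px\|\le c\bigl(\theta^p\|x\|+\|u_{n+1}-u_n\|\bigr)\qquad(n\ge p).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\|Tu-u\|\ge\delta\|u\|$ for all $u\in C$. Then choose $\theta\in[1/2,1)$ with $12M(1-\theta)\le\delta$. By Lemma \ref{horner}(a), $d_n:=u_{n+1}-u_n\ge0$. Comparing coordinates we see that
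$$
\theta R\beta^{(n)}\le\beta^{(n+1)},\qquad \theta\beta^{(n)}\le R\beta^{(n)}+\theta^pe_0.
$$
Lemma \ref{horner} turns these inequalities into $\theta Tu_n\le u_{n+1}$ and $\theta u_n\le Tu_n+\theta^px$. Hence
$$
-(1-\theta)u_n-\theta^px\le Tu_n-u_n\le2(1-\theta)u_n+2d_n.
$$
By (\ref{sandwich}),
$$
\delta\|u_n\|\le\|Tu_n-u_n\|\le6M(1-\theta)\|u_n\|+4M\bigl(\theta^p\|x\|+\|d_n\|\bigr),
$$
and so $\|u_n\|\le8M\delta^{-1}(\theta^p\|x\|+\|d_n\|)$. For $n\ge p$ we have $0\le T^px\le u_n$. Thus (\ref{keyineq}) holds with $c=8M^2/\delta$.
\end{proof}

We can now describe the approximate point spectrum of a subadditive map.

\begin{theorem}\label{main_sub}
Let $X_+$ be normal, let $C$ be admissible, and let $T:C\to C$ be bounded, positively homogeneous and subadditive. Let $t>0$ and $S=t^{-1}T$. Consider the following statements.
\begin{itemize}
\item[(i)] $t\notin\sap(T)$.
\item[(ii)] There exist $c>0$ and $\theta\in(0,1)$ such that
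$$
\|S^px\|\le c\bigl(\theta^p\|x\|+\theta^q\|S^{p+q}x\|\bigr)\qquad(x\in C,\ p,q\in\NN).
$$
\item[(iii)] There exists $n\in\NN$ such that $2\|S^nx\|\le\max\{\|x\|,\|S^{2n}x\|\}$ for all $x\in C$.
\end{itemize}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $T$ is uniformly continuous on bounded sets, in particular if $T$ is Lipschitz, then the three statements are equivalent.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Apply Lemma \ref{key} to $S$ with $n=p+q-1$. We have $\beta^{(n+1)}=\beta^{(n)}+\theta^qe_{p+q}$, so Lemma \ref{horner}(c) gives
$$
0\le u_{n+1}-u_n\le\theta^qS^{p+q}x.
$$
Now (ii) follows from (\ref{keyineq}) and normality.

(ii)$\Rightarrow$(iii). Take $p=q=n$, where $4c\theta^n\le1$.

(iii)$\Rightarrow$(i). Let $T$ be uniformly continuous on bounded sets, and suppose that $Sx_k-x_k\to0$ for some unit vectors $x_k\in C$. By induction, $S^{j+1}x_k-S^jx_k\to0$ for every $j$. Hence $\|S^jx_k\|\to1$ for every $j$, which contradicts (iii).
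\end{proof}

\begin{corollary}\label{interval}
Let $X_+$ be normal, let $C$ be admissible, and let $T:C\to C$ be bounded, positively homogeneous and subadditive. For every non-empty bounded set $B\subset C\setminus\{0\}$,
$$
\Bigl[\,\sup_{x\in B}\underline r_x(T),\ \limsup_{n\to\infty}\,\sup_{x\in B}\|T^nx\|^{1/n}\Bigr]\subset\sap(T).
$$
In particular, $\sap(T)$ contains $[\sup_{x\in C}\underline r_x(T),r(T)]$, and it contains $[\underline r_x(T),r_x(T)]$ for each non-zero $x\in C$. Moreover, $d(T)\in\sap(T)$.
\end{corollary}

\begin{proof}
Let $t$ belong to the displayed interval and suppose that $t\notin\sap(T)$. Then $t>0$ by (\ref{zero}), so statement (ii) of Theorem \ref{main_sub} holds. For $x\in B$ we have $\underline r_x(S)\le1$, and therefore $\liminf_{q}\theta^q\|S^{p+q}x\|=0$ for each $p$. Consequently
$$
\|T^px\|\le c(\theta t)^p\|x\|\qquad(x\in B,\ p\in\NN).
$$
So the right endpoint of the interval is at most $\theta t<t$, a contradiction. The two special cases correspond to the unit sphere of $C$ and to $B=\{x\}$.

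For the last assertion we may assume, by (\ref{zero}) and scaling, that $d(T)=1$. Suppose that $1\notin\sap(T)$. Since $m(T^{2n})\le1$, there is a unit vector $x\in C$ with $\|T^{2n}x\|\le2$. Then (ii) gives $m(T^n)\le\|T^nx\|\le3c\theta^n$. As $n$ is arbitrary, $d(T)\le\theta<1$, a contradiction.
\end{proof}

\begin{remark}
(i) By Lemma \ref{supsub}, Corollary \ref{interval} contains \cite[Theorems 3.6 and 3.7]{MP17}, with $r_x(T)$ replaced by $\underline r_x(T)$. It also contains the inclusions of \cite[Theorems 4.1 and 4.2]{MP17}, without the Lipschitz assumption, and the inclusion $d(T)\in\sap(T)$ of \cite[Theorems 3.5 and 3.6]{MP18}.

(ii) Statement (iii) of Theorem \ref{main_sub} is a form of uniform expansivity. The linear prototype of the equivalence is due to Eisenberg and Hedlund \cite{EH70}, \cite{He71}: an invertible operator on a complex Banach space is uniformly expansive if and only if its approximate point spectrum misses the unit circle. Criteria for $r(T)<1$ for subadditive maps on $\ell^\infty_+$ can be found in \cite[Section 5.3]{Ka25}.
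\end{remark}

\begin{example}
Let $L_1,\dots,L_k$ be bounded positive linear operators on a normed vector lattice $X$. The Bellman operator $Tx=L_1x\vee\dots\vee L_kx$ on $X_+$ is in general neither additive nor supremum preserving. It is subadditive and Lipschitz, so Theorem \ref{main_sub} determines its non-zero approximate eigenvalues, and $r(T)\in\sap(T)$.
\end{example}

\section{Results on monotone maps}

Without subadditivity we have no bound for the increments $u_{n+1}-u_n$ in Lemma \ref{key}. We will show instead that $(u_n)$ is bounded when $x$ lies in the range of a high power of $T$. For such $x$, an orbit to which $x$ is added at every step can be compared with a true orbit of $T$.

\begin{lemma}\label{domination}
Let $C$ be admissible and let $T:C\to C$ be positively homogeneous and monotone. Let $v\in C$, $N\in\NN$ and $0<\theta\le1$. Put
$$
x=T^Nv,\qquad z=v\oplus Tv\oplus\dots\oplus T^{N-1}v,\qquad Fy=x\oplus\theta Ty\quad(y\in C).
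$$
Then $F^ky\le(k+1)T^k(z\oplus\theta^ky)$ for all $y\in C$ and $0\le k\le N$.
\end{lemma}

\begin{proof}
Fix $k$ and $y$, and let $g=z\oplus\theta^ky$. We show that
$$
F^jy\le(j+1)\theta^{j-k}T^jg\qquad(0\le j\le k).
$$
For $j=0$ this says that $\theta^ky\le g$. Suppose that it holds for some $j<k$. Since $T^{N-j-1}v\le g$, we have $x\le T^{j+1}g\le\theta^{j+1-k}T^{j+1}g$. Therefore
$$
F^{j+1}y\le x+\theta TF^jy\le(j+2)\theta^{j+1-k}T^{j+1}g.
$$
The case $j=k$ is the assertion.
\end{proof}

In the main result of this section the map is not assumed to be continuous.

\begin{theorem}\label{main_mono}
Let $X_+$ be normal and let $C$ be an admissible cone in which every increasing norm bounded sequence is a Cauchy sequence. If $T:C\to C$ is bounded, positively homogeneous and monotone, then $r(T)\in\sap(T)$.
\end{theorem}

\begin{proof}
By (\ref{zero}) and scaling we may assume that $r(T)=1$. Suppose that $1\notin\sap(T)$, and let $c$ and $\theta$ be as in Lemma \ref{key}. Since $r(T)=1$, there is $N\in\NN$ with
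$$
M(N+1)\|T^N\|\theta^N\le1/2.
$$
Let $v\in C$, and define $x$, $z$ and $F$ as in Lemma \ref{domination}. Put
$$
y_n=F^nx=H_x(1,\theta,\dots,\theta^n,0,\dots).
$$
By Lemma \ref{domination} with $k=N$ and $y=y_n$,
$$
\|y_{n+N}\|\le M(N+1)\|T^N\|\,\|z\|+\tfrac12\|y_n\|\qquad(n\ge0).
$$
So the sequence $(y_n)$ is bounded.

Fix $p\in\NN$ and let $(u_n)$ be the increasing sequence of Lemma \ref{key}. Since $\theta^{|j-p|}\le\theta^{j-p}$, we have $0\le u_n\le\theta^{-p}y_n$. Thus $(u_n)$ is bounded, and by assumption $\|u_{n+1}-u_n\|\to0$. Letting $n\to\infty$ in (\ref{keyineq}) we obtain
$$
\|T^{p+N}v\|=\|T^px\|\le c\theta^p\|x\|\le c\theta^p\|T^N\|\,\|v\|.
$$
The numbers $c$, $\theta$ and $N$ do not depend on $v$ or $p$. Hence $r(T)\le\theta<1$, a contradiction.
\end{proof}

The assumption on $C$ is Krasnosel'ski\u{\i}'s full regularity \cite{Kr64}, except that the limit need not exist. It cannot be omitted, even for Lipschitz maps that preserve finite infima.

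\begin{example}\label{c0example}
Let $C$ be the positive cone of $c_0$, with coordinates indexed by $n\ge0$. Define $T:C\to C$ by
$$
(Tx)_0=x_0,\qquad(Tx)_n=\min\{x_0,2x_{n-1}\}\quad(n\ge1).
$$
This map is positively homogeneous, monotone and Lipschitz, and it preserves finite infima. Since $\|T^kx\|=x_0$ for $k\ge1$, we have $r(T)=1$.

Suppose that $x\in C$, $\|x\|=1$ and $\|Tx-x\|\le1/4$. Then $x_0=\|Tx\|\ge3/4$. If $x_{n-1}\ge1/2$, then $(Tx)_n\ge3/4$, and so $x_n\ge1/2$. By induction $x_n\ge1/2$ for all $n$, which is impossible in $c_0$. Hence $r(T)\notin\sap(T)$.
\end{example}

In a Banach space, the presence of $c_0$ is the only obstruction. We use two classical facts. First, in a Banach space with no subspace isomorphic to $c_0$, a series converges whenever the set of all its finite subsums is bounded \cite{BP58}. Second, a Banach lattice with a subspace isomorphic to $c_0$ has a closed sublattice that is lattice isomorphic to $c_0$ \cite[Theorem 4.60]{AB06}.

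\begin{theorem}\label{main_c0}
For a Banach space $X$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $X$ has no subspace isomorphic to $c_0$.
\item[(ii)] $r(T)\in\sap(T)$ for every non-zero normal wedge $C\subset X$ and every bounded, positively homogeneous map $T:C\to C$ which is monotone for the order induced by $C$.
\end{itemize}
If $X$ is a Banach lattice, they are also equivalent to the following one.
\begin{itemize}
\item[(iii)] $r(T)\in\sap(T)$ for every non-zero max-cone $C\subset X_+$ and every bounded, positively homogeneous, monotone map $T:C\to C$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). In the setting of (ii) we take $X_+=C$. Let $(u_n)$ be an increasing bounded sequence in $C$. For each finite non-empty set $J$ of indices,
$$
0\le\sum_{n\in J}(u_{n+1}-u_n)\le u_{1+\max J}.
$$
By normality these sums are uniformly bounded. So $\sum_n(u_{n+1}-u_n)$ converges, and Theorem \ref{main_mono} gives (ii) and (iii).

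If (i) fails, let $U:c_0\to X$ be an isomorphic embedding and let $C$ and $T$ be as in Example \ref{c0example}. The map $UTU^{-1}$ on the normal wedge $U(C)$ violates (ii). If $X$ is a Banach lattice, we may choose $U$ to be a lattice homomorphism. Then $U(C)$ is a max-cone, and (iii) fails as well.
\end{proof}

Theorem \ref{main_c0} applies to all reflexive spaces and to all $L^1$-spaces. The next example shows that the interval in Corollary \ref{interval} is lost for general monotone maps, even in a Hilbert space.

\begin{example}
Let $C\subset\ell^2$ be the cone of finitely supported non-negative sequences $(x_n)_{n\ge0}$. Put $(Tx)_n=\min\{x_{n-1},x_{n-2}\}$, where $x_{-1}=x_{-2}=0$. Then $\|T\|\le1$, and $T^k$ maps the indicator of $[0,m]$ to the indicator of $[2k,m+k]$, which is zero for $k>m$. Hence $r(T)=1$ and $r_x(T)=0$ for all $x\in C$.

Let $0<t<1$, $x\in C$, $y=Tx$ and $h=|y-tx|$. From $x_n\ge y_n-t^{-1}h_n$ and $x_{n-1}\ge y_n$ we get $y_{n+1}\ge y_n-t^{-1}h_n$. Therefore
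$$
ty_{n+2}\ge\min\{y_{n+1}-h_{n+1},\,y_n-h_n\}\ge y_n-t^{-1}h_n-h_{n+1}.
$$
This gives $(1-t)\|y\|\le(1+t^{-1})\|h\|$. Since $t\|x\|\le\|y\|+\|h\|$, it follows that $t\notin\sap(T)$. So $\sap(T)\cap(0,1)=\emptyset$.
\end{example}

\section{Krein-Rutman type results}

We call a map $S:C\to C$ \emph{asymptotically compact} if the following holds: whenever $x_i\in C$, $n_i\to\infty$ and the set $\{S^jx_i:i\in\NN,\ 0\le j\le n_i\}$ is bounded, the sequence $(S^{n_i}x_i)$ has a subsequence converging to a point of $C$. This is a standard condition in the theory of dissipative systems (cf. \cite{Ha88}).

In this section $X_+$ need not be normal. The proof below uses Lemma \ref{domination} and no degree theory. The device of maximizing norms against a slowly varying exponential weight appears, for a single orbit, in \cite[Lemma 3.5]{MP17}.

\begin{theorem}\label{main_KR}
Let $X_+$ be closed and let $C\subset X_+$ be admissible. Let $T:C\to C$ be continuous, positively homogeneous and monotone, with $r(T)>0$. If $r(T)^{-1}T$ is asymptotically compact, then $Tu=r(T)u$ for some non-zero $u\in C$.
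\end{theorem}

\begin{proof}
We may assume that $r(T)=1$. Let $K=\|T\|\ge1$. For $N\in\NN$ put
$$
\mu_N=\max_{0\le j\le2N}\|T^j\|,\qquad A_N=(N+1)^2\mu_N^2,\qquad\eta_N=N^{-1}\log(2A_N).
$$
Then $N\eta_N\to\infty$, and $\eta_N\to0$ because $r(T)=1$. We consider only $N$ so large that $\eta_N\le1$, and we put
$$
\e_N=\eta_N^{1/4},\qquad m_N=\lfloor\eta_N^{1/2}N\rfloor\le N.
$$

\medskip
\noindent{\bf I.} \emph{A family of vectors with two indices.}
Choose a unit vector $v\in C$ with $\|T^{2N}v\|\ge1/2$. Let $x$, $z$ and $F$ be as in Lemma \ref{domination} with $\theta=1$, and let $w_k=F^kx$. Since $F$ is monotone and $x\le Fx$, we have $w_k\le w_{k+1}$. Also $Tw_k\le w_{k+1}$. For $0\le l\le N$ and $0\le k\le m_N$ define
$$
a_N(l,k)=T^{N-l}w_k.
$$
Whenever the indices are in this range, $a=a_N$ satisfies
\begin{equation}\label{array}
\begin{gathered}
Ta(l+1,k)=a(l,k),\\
a(l,k)\le a(l,k+1),\qquad a(l,k)\le a(l+1,k+1).
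\end{gathered}
\end{equation}
By (\ref{oplus1}), $\|w_{k+1}\|\le\mu_N+K\|w_k\|$, so $\|w_k\|\le(k+1)K^k\mu_N$. Thus
\begin{equation}\label{crude}
\|a_N(0,0)\|\ge1/2,\qquad\|a_N(l,k)\|\le A_NK^k.
\end{equation}
Put $g_N(l,k)=(k+1)T^{N-l+k}(z\oplus x)$. Since $\|z\oplus x\|\le(N+1)\mu_N$, Lemma \ref{domination} gives
\begin{equation}\label{orderbound}
0\le a_N(l,k)\le g_N(l,k),\qquad\|g_N(l,k)\|\le A_N.
\end{equation}

\medskip
\noindent{\bf II.} \emph{Normalization.}
Let $(l_N,k_N)$ maximize $e^{-\e_N(l+k)}\|a_N(l,k)\|$ over $0\le l\le N$, $0\le k\le m_N$. Let $s_N=\|a_N(l_N,k_N)\|$. Comparison with $(0,0)$ shows that $s_N>0$ and
\begin{equation}\label{position}
\e_N(l_N+k_N)\le\log(2s_N).
\end{equation}
For $0\le l\le N-l_N$ and $0\le k\le m_N-k_N$ put
$$
b_N(l,k)=s_N^{-1}a_N(l_N+l,k_N+k).
$$
Then $b_N$ satisfies (\ref{array}), and
\begin{equation}\label{bbound}
\|b_N(0,0)\|=1,\qquad\|b_N(l,k)\|\le e^{\e_N(l+k)}.
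\end{equation}
By (\ref{crude}), $\log(2s_N)\le\eta_NN+m_N\log K$. So (\ref{position}) gives
$$
l_N\le\bigl(\eta_N^{3/4}+\eta_N^{1/4}\log K\bigr)N,
$$
and hence $N-l_N\to\infty$.

\medskip
\noindent{\bf III.} \emph{Compactness.}
Fix $l,k\ge0$ such that $k\le m_N-k_N$ for all large $N$. We claim that every subsequence of $(b_N(l,k))_N$ has a further subsequence converging in $C$. Indeed, the integers $n_N=\min\{N-l_N-l,\lfloor1/\e_N\rfloor\}$ tend to infinity. For $0\le j\le n_N$ the vector
$$
T^jb_N(l+n_N,k)=b_N(l+n_N-j,k)
$$
has norm at most $e^{1+l+k}$ by (\ref{bbound}), and for $j=n_N$ it equals $b_N(l,k)$. The claim follows from asymptotic compactness.

The claim applies to $l=k=0$, and we deduce that the sequence $(s_N/A_N)$ is bounded. Otherwise, along a subsequence, $A_N/s_N\to0$ and $b_N(0,0)$ converges to a unit vector $y\in C$. By (\ref{orderbound}),
$$
b_N(0,0)\le s_N^{-1}g_N(l_N,k_N),
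$$
and the right-hand side tends to $0$ along this subsequence. Since $X_+$ is closed, $y\in X_+\cap(-X_+)=\{0\}$, a contradiction.

Consequently $\log(2s_N)\le2\eta_NN$ for large $N$, and (\ref{position}) gives $k_N\le2\eta_N^{3/4}N$. Hence
$$
m_N-k_N\ge\eta_N^{1/2}N\bigl(1-2\eta_N^{1/4}\bigr)-1\to\infty.
$$
So the claim applies to all $l,k\ge0$.

\medskip
\noindent{\bf IV.} \emph{The eigenvector.}
By a diagonal argument there is a subsequence along which $b_N(l,k)\to b(l,k)\in C$ for all $l,k\ge0$. Since $T$ is continuous and $X_+$ is closed, $b$ satisfies (\ref{array}) for all $l,k\ge0$. By (\ref{bbound}), $\|b(l,k)\|\le1=\|b(0,0)\|$.

Put $c_n=b(n,2n)$. For $n\ge1$ we have $Tc_n=b(n-1,2n)$, and the inequalities in (\ref{array}) give
\begin{equation}\label{squeeze}
c_{n-1}\le c_n,\qquad c_{n-1}\le Tc_n\le c_{n+1}.
\end{equation}
We have $c_n=T^nb(2n,2n)$, and $\|T^jb(2n,2n)\|\le1$ for $0\le j\le n$. So every subsequence of $(c_n)$ has a cluster point in $C$. As $(c_n)$ is increasing and $X_+$ is closed, each cluster point dominates all $c_n$, and hence all other cluster points. Thus there is only one cluster point $u\in C$, and $c_n\to u$.

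Passing to the limit in (\ref{squeeze}) we obtain $u\le Tu\le u$, that is, $Tu=u$. Finally, $u\ge c_0\ge0$ and $c_0\ne0$, so $u\ne0$.
\end{proof}

We now compare asymptotic compactness with the usual assumptions. Let $\nu$ be a homogeneous generalized measure of non-compactness in the sense of \cite[Section 3]{MN02}. We only need that $\nu(A)=0$ exactly when $\overline A$ is compact, that $\nu(A\cup B)=\max\{\nu(A),\nu(B)\}$, and that $\nu(\lambda A)=\lambda\nu(A)$ for $\lambda\ge0$. Let $\nu_C(T)$ be the infimum of all $\lambda>0$ such that $\nu(T(A))\le\lambda\nu(A)$ for all bounded $A\subset C$, and let
$$
\beta_\nu(T)=\limsup_{n\to\infty}\nu_C(T^n)^{1/n}.
$$
This is the essential radius used in \cite{MN02}, \cite{AGN} and \cite{MP17}. To define a radius that does not involve a choice of $\nu$, let $\alpha$ be the Kuratowski measure of non-compactness and put
\begin{gather}
V_n(\lambda)=\{\lambda^{-n}T^nx:x\in C,\ \|\lambda^{-j}T^jx\|\le1\text{ for }0\le j\le n\},\notag\\
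\rho(T)=\inf\{\lambda>0:\lim_{n\to\infty}\alpha(V_n(\lambda))=0\}.\label{rho}
\end{gather}

\begin{corollary}\label{KRcor}
Let $X_+$ be closed and let $C\subset X_+$ be closed and admissible. Let $T:C\to C$ be continuous, positively homogeneous and monotone. Then $Tu=r(T)u$ for some non-zero $u\in C$ in each of the following cases:
\begin{itemize}
\item[(a)] some power of $T$ is compact and $r(T)>0$;
\item[(b)] $\beta_\nu(T)<r(T)$ for some $\nu$;
\item[(c)] $C$ is complete and $\rho(T)<r(T)$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $r(T)=1$. By Theorem \ref{main_KR} it is enough to show that $T$ is asymptotically compact. Let $x_i$ and $n_i$ be as in the definition. After scaling, $T^{n_i}x_i\in V_{n_i}(1)$ for all $i$. Let $E=\{T^{n_i}x_i:i\in\NN\}$ and $B=\{x\in C:\|x\|\le1\}$. The sets $V_n(1)$ decrease with $n$. So, for each $n$, all but finitely many points of $E$ lie in $V_n(1)\subset T^n(B)$.

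In case (a) this shows at once that $\overline E$ is compact. In case (b) it gives $\nu(E)\le\nu_C(T^n)\nu(B)\to0$, so $\overline E$ is again compact. In case (c) choose $\lambda<1$ with $\alpha(V_n(\lambda))\to0$. Replacing $x$ by $\lambda^nx$ shows that $V_n(1)\subset V_n(\lambda)$. Hence $\alpha(E)=0$, and $\overline E$ is compact because $C$ is complete. In all cases $\overline E\subset C$.
\end{proof}

\begin{remark}\label{conjecture}
Case (a) answers the question in \cite[Section 1.5]{Th14}. Case (b) gives an eigenvector of $T$ itself where \cite[Theorem 3.1]{MN02} gives one of a power of $T$. For the eigenvalue $r(T)$, it also removes the assumption that $T$ preserves suprema from \cite[Theorem 3.14]{MP17}.

Conjecture 4.1 of \cite{MN10} concerns complete, convex, pointed cones $C\subset D$ and a continuous homogeneous map $T:C\to C$ which is monotone for the order induced by $D$. It asserts that an eigenvector for the cone spectral radius exists if the cone essential spectral radius is smaller than $r(T)$. Case (c), with $X_+=D$, proves this for the essential radius (\ref{rho}), and therefore for every larger one, such as $\limsup_n\alpha(T^n(B))^{1/n}$. Formula (\ref{rho}) is meant to reproduce the definition in \cite[(3.5)]{MN10}, but we have not been able to compare it with the printed formula. Our claim about the conjecture is subject to this identification; none of the proofs above depends on it.
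\end{remark}

\end{document}
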